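# Short proofs that optimal unit-demand pricing is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Diakonikolas, Paparas, Sun and Yannakakis proved that optimal item pricing for a unit-demand buyer with independent values is NP-complete, both for distributions of support size three and for identical distributions. We give much shorter, self-contained proofs of both statements. For support size three, the revenue of our instance is exactly a concave quadratic function of a subset product. For identical distributions, we reduce from Clique, encoding each edge by breaking a tie with a biased coin. Membership in NP follows by rounding prices up.

## 1. The theorem, and what is new

A seller posts prices $p_1,\dots,p_n\ge0$ for $n$ items. A buyer has independent values $v_1,\dots,v_n\ge 0$. Their distributions are given as finite lists of rational values and probabilities, written in binary.

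Item $i$ is *affordable* if $v_i\ge p_i$. The buyer prefers items with larger utility $v_i-p_i$, breaking ties by higher price and then by smaller index. She buys her most preferred affordable item, if there is one. Let $R(p)$ be her expected payment. The problem **Item-Pricing** asks, given also a rational $t$, whether $\sup_pR(p)\ge t$.

**Theorem** (Chen et al. [5]). *Item-Pricing is NP-complete, even when*

* *(a) every distribution has support size at most three, or*
* *(b) all the distributions are identical.*

### Previous work

Chawla, Hartline and Kleinberg [4] asked whether the problem is NP-hard. Daskalakis, Deckelbaum and Tzamos [6] proved SQRT-SUM-hardness when irrational data are allowed. Chen et al. [5] proved the theorem above and gave a polynomial-time algorithm for support size two. Their hardness argument was later adapted to delegated choice [9]. Bowers, Garbea, Pountourakis and Taggart [2] gave a PTAS for the pricing problem. To my knowledge, the proofs in [5] are the simplest previously known.

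### What is new

The contribution is a simpler proof of each part of the theorem.

* **Membership in NP.** In [5], membership and the integrality of optimal prices come from a hyperplane arrangement and a shortest-path analysis. Both hardness proofs there rely on this integrality. We replace the argument by the identity $v-\lceil p\rceil=\lfloor v-p\rfloor$ for integer $v$.
* **Part (a).** The proof in [5] reduces from Partition, using tiny probabilities and a second-order expansion of the revenue. Our reduction is one exact identity, with no error terms.
* **Part (b).** The proof in [5] first shows that a variant of Knapsack is hard. It then matches the revenue to a quadratic form by solving a triangular system, converting one family of comparison probabilities into another, and building distributions that realize the second family. We start from Clique and give the tail probabilities in closed form. Each pair of vertices then needs one linear equation in one unknown.

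Sections 2–4 prove the theorem. The only outside facts they use are the NP-hardness of Subset Product and of Clique. The appendices are not needed for the theorem. They show that (a) holds with the fixed values $\{0,1,2\}$, and give a short proof of the algorithm for support size two.

### Borrowed ideas

For (b), I keep three ideas from [5]: positive values are rare, geometrically spaced prices earn nearly equal revenue, and the instance is encoded in pairwise comparison probabilities. Using one gadget per pair that is neutral for all other pairs goes back to McGarvey [10].

For (a), Subset Product was used with three-point distributions by Agrawal, Sethuraman and Zhang [1] for optimal stopping, and by Cai, Li and Wu [3] for signalling. A related product encoding appears in [11].

### Tie-breaking

As shown in [5], the supremum does not depend on how ties between items are broken. A standard discounting argument gives this directly. No rule earns more than ours. Conversely, suppose our rule selects $i$ at prices $p$, and another rule selects $j$ at prices $(1-\eta)p$, where $0<\eta<1$. Then
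$$v_i-p_i\ge v_j-p_j\quad\text{and}\quad v_j-p_j+\eta p_j\ge v_i-p_i+\eta p_i,$$
so $p_j\ge p_i$. The other rule therefore earns at least $(1-\eta)R(p)$.

## 2. Membership in NP

**Lemma 1.** *If all values are integers, rounding all prices up to integers does not decrease the revenue.*

*Proof.* Rounding changes each utility $v_i-p_i$ to $\lfloor v_i-p_i\rfloor$. So the item bought before is still affordable and still has maximum utility. Ties favor higher prices, so the buyer pays at least its new price. ∎

Scale the values and $t$ so that the values are integers, and let $V$ be the largest value. Prices above $V$ may be replaced by $V+1$. By Lemma 1, the supremum is attained in $\{0,\dots,V+1\}^n$. Such a vector is a short certificate, and its revenue can be computed in polynomial time:
$$R(p)=\sum_i p_i\sum_{x\ge p_i}\Pr[v_i=x]\prod_{j\ne i}\Pr[\,i\text{ is preferred to }j\mid v_i=x\,].$$
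Hence Item-Pricing is in NP.

## 3. Support size three

**Subset Product** asks, given integers $w_1,\dots,w_n\ge2$ and $W\ge1$ in binary, whether $\prod_{i\in S}w_i=W$ for some $S\subseteq[n]$. It is NP-hard [7, SP14]: given an Exact Cover instance, assign distinct primes to the elements and replace each set by the product of its primes.

Put
$$x_i=1/w_i,\qquad X=\prod_i x_i,\qquad \tau=1/W,\qquad b=1+2X\tau .$$
Item $i$ takes values in $\{0,1,b\}$, with
$$\Pr[v_i=0]=x_i^3,\qquad \Pr[v_i\le 1]=x_i .$$

For $S\subseteq[n]$, let $p^S$ price the items in $S$ at $1$ and the others at $b$. Write $z=\prod_{i\in S}x_i$. Under $p^S$:

* Nothing is affordable with probability $\prod_{i\in S}x_i^3\prod_{i\notin S}x_i=Xz^2$.
* The buyer pays $b$ exactly when some item has value $b$ but no item of $S$ does. This has probability $z-X$.

In every other case she pays $1$. Therefore
$$R(p^S)=1-Xz^2+2X\tau(z-X)=t-X(z-\tau)^2,\qquad\text{where } t:=1+X\tau^2-2X^2\tau. \tag{1}$$

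No other price vector does better. Given any $p$, let $S=\{i:p_i\le1\}$, and fix the buyer's values.

* Suppose she pays an amount in $(0,1]$ under $p$. The item she buys is in $S$ and has value at least $1$. It is still affordable under $p^S$, so she pays at least $1$ there.
* Suppose she pays more than $1$ under $p$. The item she buys has value $b$ and utility less than $b-1$, so no item of $S$ has value $b$. Under $p^S$ she therefore pays $b$, the most she can ever pay.

Thus $R(p)\le R(p^S)$. By (1), $\sup_p R(p)\ge t$ if and only if $z=\tau$ for some $S$, that is, $\prod_{i\in S}w_i=W$. All numbers have polynomial length. This proves (a). ∎

## 4. Identical distributions

**Clique** asks whether a given graph on the vertex set $[m]$ has $n$ pairwise adjacent vertices, where $2\le n\le m$. It is NP-hard [8]. Let $A$ be the adjacency matrix, with $A_{kk}=0$.

We use $n$ items and give each vertex $k$ a price $P_k$, so that pricing the items amounts to choosing $n$ vertices. The revenue will count the edges among them.

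### The distribution

Put $K=2^{5m}$, $H=K^{m+1}$ and $\varepsilon=H^{-3}$. For $k\in[m]$, let
$$P_k=K^k,\qquad s_k=\frac{\varepsilon}{P_k}+\frac{n-1}{2}\Big(\frac{\varepsilon}{P_k}\Big)^2,$$
and let $s_{m+1}=0$. Note that $s_1\le2\varepsilon/K$ and $s_{k+1}\le s_k/K$.

Give vertex $k$ a fair die with the following $D=2m-1$ faces:
$$0\qquad\text{and}\qquad 2^{m+1}\pm(2^k+2^j)\quad\text{for } j\in[m]\setminus\{k\}.$$
Call the last two numbers the *$\{k,j\}$-faces*. All faces are even. Distinct dice $k$ and $l$ share exactly three faces: $0$ and the two $\{k,l\}$-faces.

Given parameters $\theta_{kj}\in[0,1]$ for $k<j$, a value $v$ is drawn as follows.

> With probability $1-s_1$, the value is $0$. For each $k\in[m]$, with probability $s_k-s_{k+1}$, it has *level* $k$ and equals $P_k$ plus a roll of die $k$. If the roll is a $\{k,j\}$-face with $j>k$, add a *bonus* of $1$ with probability $\theta_{kj}$.

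Values of level $k$ are integers in $[P_k,P_k+2^{m+2})$. Hence all values are below $H$, and $\Pr[v\ge P_k]=s_k$.

### Encoding the edges

Take two items priced $P_k$ and $P_l$, and condition on both being affordable. Let $L_{kl}$ be the expected price of the less preferred one.

**Lemma 2.** *In polynomial time one can choose the parameters $\theta$ so that, for all $k,l$,*
$$\frac{L_{kl}}{P_kP_l}=\frac1{2P_k}+\frac1{2P_l}-\frac{A_{kl}}H. \tag{2}$$

*Proof.* The case $k=l$ is immediate, so let $k<l$. Let $\pi$ be the conditional probability that the more expensive item is preferred. Since $L_{kl}=\pi P_k+(1-\pi)P_l$, equation (2) says that
$$\pi=\frac12+\frac{A_{kl}P_kP_l}{H(P_l-P_k)}.$$
This target lies in $[\frac12,\frac12+\frac1K]$, because $P_k\le P_l-P_k$ and $P_l\le H/K$.

*Only $\theta_{kl}$ affects $\pi$.* Let the two items have levels $k'\ge k$ and $l'\ge l$, and rolls $y$ and $y'$. Before bonuses, their utilities are the even numbers
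$$K^{k'}-K^k+y\qquad\text{and}\qquad K^{l'}-K^l+y'.$$
So bonuses matter only when these numbers are equal. As $|y-y'|<K$, equality forces $y=y'$ and $K^{k'}+K^l=K^{l'}+K^k$, and hence $k'=k$ and $l'=l$.

If the common face is $0$, the expensive item wins the tie. If it is a $\{k,l\}$-face, the expensive item gets no bonus, and it wins unless the cheap item gets one. Thus $\pi$ is an affine function of $\theta_{kl}$ alone.

*The target is within range.* Condition further on $k'=k$ and $l'=l$. This event fails with probability at most $2/K$, so the conditioning changes $\pi$ by at most $2/K$.

Of the $D^2-3$ pairs of unequal faces, exactly half favor the expensive item. Indeed, the pairs containing a $0$ split evenly, and the others are matched by reflecting both faces about $2^{m+1}$. Adding the three ties, the expensive item wins with probability
$$\frac{(D^2-3)/2+1+2(1-\theta_{kl})}{D^2}=\frac12+\frac{3-4\theta_{kl}}{2D^2}.$$
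Since $1/(2D^2)\ge2/K$, we get $\pi\le\frac12$ at $\theta_{kl}=1$ and $\pi\ge\frac12+\frac4K$ at $\theta_{kl}=0$. So some $\theta_{kl}\in[0,1]$ meets the target.

To find it, compute $\pi$ at both endpoints by summing over the $O(m^4)$ choices of levels and faces, and solve the linear equation. ∎

Fix these parameters. The distribution has $O(m^2)$ support points, and all numbers have polynomial length. Set
$$t=n\varepsilon+\frac{\varepsilon^2}{H}\left(\binom n2-\frac12\right).$$
By Section 2, an integer price vector is optimal. It remains to show that some integer vector earns at least $t$ if and only if the graph has an $n$-clique.

### Vertex prices count edges

Suppose that $p_i=P_{k_i}$ for every $i$. Consider the random quantity
$$\sum_{i\text{ affordable}}p_i\;-\sum_{\substack{i<j\\ \text{both affordable}}}(\text{price of the less preferred of }i,j).$$
It equals the payment when at most two items are affordable, and it always differs from the payment by at most $n^2H$. Three or more items are affordable with probability at most $(ns_1)^3\le\varepsilon^3/n^2$. Taking expectations, and writing $\pm\delta$ for an error of at most $\delta$,
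$$R(p)=\sum_i p_is_{k_i}-\sum_{i<j}s_{k_i}s_{k_j}L_{k_ik_j}\pm H\varepsilon^3 .$$

The definition of $s_k$ gives $0\le s_ks_l-\varepsilon^2/(P_kP_l)\le 2n\varepsilon^3/K^3\le\varepsilon^3/n^2$. Also $L_{kl}\le H$. Substituting (2), we obtain
$$R(p)=\sum_i\Big(\varepsilon+\frac{(n-1)\varepsilon^2}{2p_i}\Big)-\varepsilon^2\sum_{i<j}\Big(\frac1{2p_i}+\frac1{2p_j}-\frac{A_{k_ik_j}}H\Big)\pm2H\varepsilon^3 .$$
Each item lies in $n-1$ pairs, so the terms in $1/p_i$ cancel:
$$R(p)=n\varepsilon+\frac{\varepsilon^2}H\Big(\sum_{i<j}A_{k_ik_j}\pm\frac2H\Big).$$
As $2/H<\frac12$, we have $R(p)\ge t$ exactly when $A_{k_ik_j}=1$ for all $i<j$. This says that $k_1,\dots,k_n$ are distinct and form a clique.

### Other integer prices fall short

Let $r(x)=x\Pr[v\ge x]$. Then $R(p)\le\sum_ir(p_i)$, and $r(P_k)\le\varepsilon+\varepsilon^2$ for every $k$. We claim that every other integer $x\ge0$ satisfies
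$$r(x)\le(1-1/H)(\varepsilon+\varepsilon^2).$$

* Suppose $P_k<x<P_k+2^{m+2}$ for some $k$. Then $x\le(1+\frac1{4m})P_k$. The value $P_k$ has probability $(s_k-s_{k+1})/D\ge s_k/(2m)$, so $\Pr[v\ge x]\le(1-\frac1{2m})s_k$. Hence $r(x)\le(1-\frac1{4m})r(P_k)$.
* Otherwise, either $r(x)=0$, or the least support point that is at least $x$ is some $P_k\ge x+1$. In the latter case $r(x)\le(1-1/P_k)\,r(P_k)$.

The claim follows because $4m\le H$ and $P_k\le H$. So an integer vector with any price outside $\{P_1,\dots,P_m\}$ earns at most
$$(n-1/H)(\varepsilon+\varepsilon^2)<n\varepsilon<t,$$
where we used $n\varepsilon<1/H$. This proves (b) and completes the proof of the theorem. ∎

## Appendix A. The fixed values 0, 1, 2

The instances for (a) in [5] use the fixed values $\{0,1,3\}$. Identity (1) also gives hardness with fixed values.

Take an instance of the NP-hard Exact Cover problem [8]: given subsets $C_1,\dots,C_n$ of $[N]$, does some subfamily partition $[N]$? Let $r_1,\dots,r_N$ be the first $N$ primes exceeding $2(n+1)N$; they can be found in polynomial time. In Section 3, use instead
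$$x_i=\prod_{e\in C_i}(1-1/r_e),\qquad \tau=\prod_{e\in[N]}(1-1/r_e).$$
If $S$ covers each element $e$ exactly $c_e$ times, then $z/\tau=\prod_e(1-1/r_e)^{c_e-1}$. This equals $1$ exactly when all $c_e=1$, since otherwise the largest prime $r_e$ with $c_e\ne1$ cannot cancel.

By Bernoulli's inequality, $\tau x_1\cdots x_n\ge\frac12$. Add an item $0$ that has value $0$ with probability $x_0=1/(2\tau x_1\cdots x_n)$ and value $2$ otherwise. Include $x_0$ in the product $X$, so that $b=1+2X\tau=2$.

The argument that $R(p)\le R(p^S)$ is unchanged. Pricing item $0$ at $1$ instead of $2$ leaves the probability of a sale the same and cannot increase the probability of a payment of $2$. So we may assume $0\notin S$, and then (1) applies. Revenue $t$ is attainable exactly when an exact cover exists.

## Appendix B. Support size two

**Proposition** [5]. *If all supports have size at most two, optimal prices can be found in polynomial time.*

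We use essentially the candidate prices and the exchange step of [5]. A direct rounding replaces the other structural lemmas there and the perturbation argument for degenerate inputs.

*Proof.* Discard items whose value is always $0$. Item $i$ is *high*, with value $b_i$, with probability $q_i>0$. Otherwise it is *low*, with value $a_i<b_i$. For a point mass take $a_i=0$ and $q_i=1$. Assume $b_1\le\dots\le b_n$.

Put $\delta_k=b_k-a_k$ and $E_k=\{i\ne k:\delta_i\ge\delta_k\}$. For $S\subseteq E_k$, call the items of $S\cup\{k\}$ *discounted*. Let $p^{k,S}$ price discounted items at $b_i-\delta_k$ and the others at $b_i$. Define
$$\rho_{k,S}=\begin{cases}\max\{b_i: i\text{ discounted and high}\}-\delta_k&\text{if there is such an }i,\\ \max(\{a_k\}\cup\{b_i:i\text{ high}\})&\text{otherwise.}\end{cases}$$
Under $p^{k,S}$, this is the price of an affordable item of maximum utility. So $R(p^{k,S})\ge\mathbb E\rho_{k,S}$.

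*Rounding.* Given any $p$, let $u=\max_i(a_i-p_i)$. If $u<0$, only high items are bought, and the prices $(b_1,\dots,b_n)$ earn at least as much.

If $u\ge0$, adding $u$ to all prices does not change the purchase, so assume $u=0$. Among the items with $p_k=a_k$, choose one with the largest $a_k$. Let $S=\{i\ne k:p_i\le b_i-\delta_k\}\subseteq E_k$.

If some discounted item is high, the item $i$ bought under $p$ has utility at least $\delta_k>0$. It is therefore high and discounted, and costs at most $b_i-\delta_k$. Otherwise the item bought is either high, and costs at most $b_i$, or low, and costs $a_i\le a_k$. Hence $R(p)\le\mathbb E\rho_{k,S}$.

*Exchange.* Fix $k$, and let $S$ be a largest set maximizing $\mathbb E\rho_{k,S}$. We show that $S$ is a final segment of $E_k$. Suppose instead that $c<d$ lie in $E_k$, with $c\in S$ and $d\notin S$.

In the formula for $\rho_{k,S}$, replace $c$ and $d$ by a single high item of value $x$. Let $g(x)$ be the resulting expectation if this item is discounted, and $f(x)$ if it is not. Both functions are nondecreasing. So is $g-f$: once the other values are fixed, the difference has the form $\max(x-Y,0)$ or $x-\delta_k-\max(x,Y)$ for a constant $Y$.

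Adding $d$ to $S$ changes the expectation by
$$q_d\big[(1-q_c)(g-f)(b_d)+q_c\big(g(b_d)-g(b_c)\big)\big].$$
This is negative by the choice of $S$, so $(g-f)(b_c)\le(g-f)(b_d)<0$. But then removing $c$ from $S$ gains at least $q_c(f-g)(b_c)>0$, a contradiction.

It therefore suffices to evaluate $(b_1,\dots,b_n)$ and the at most $n^2$ vectors $p^{k,S}$ in which $S$ is a possibly empty final segment of $E_k$. ∎
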